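\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short solution of the Dirichlet Problem for a restricted nonlinear mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Arroyo and Llorente on the Dirichlet Problem for a nonlinear mean value property, by showing directly that the iterated means form a Cauchy sequence. The proof works for every continuous admissible radius function.

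\emph{Key words:} mean value property, $p$-harmonious functions, Dirichlet problem, maximum principle. MSC2020: 31C05, 31C45, 35B50.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain. An \textbf{admissible radius function} in $\Omega$ assigns to each $x\in\Omega$ a number $r(x)$ with
$$
0<r(x)\leq \dist(x,\partial\Omega).
$$
We put $r=0$ on $\partial\Omega$ and write $\B$ for the open unit ball of $\R^d$. For $u\in C(\Ob)$ and $x\in\Ob$ let
\begin{align}
Su(x)&=\frac12\Big(\sup_{z\in\B}u(x+r(x)z)+\inf_{z\in\B}u(x+r(x)z)\Big),\label{S}\\
Mu(x)&=\fint_{\B}u(x+r(x)z)\,dz.\label{M}
\end{align}
At an interior point these are the midrange and the Lebesgue mean of $u$ over the ball $B(x,r(x))$. At a boundary point both equal $u(x)$. For $0\leq\alpha<1$ set
\begin{equation}
T_\alpha=\alpha S+(1-\alpha)M,\qquad H_\alpha=\frac12(I+T_\alpha).
\end{equation}
Given $f\in C(\partial\Omega)$, we look for $u\in C(\Ob)$ such that
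\begin{equation}\label{DP}
\begin{cases}
T_\alpha u=u&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega.
\end{cases}
\end{equation}

The case $\alpha=0$ belongs to classical potential theory. Solutions of \eqref{DP} are then harmonic, by a theorem of Kellogg (\cite{K}), and the idea of approximating them by iterated means goes back to Lebesgue (\cite{Le}). The opposite endpoint, $Su=u$, defines the \textit{harmonious} functions of Le Gruyer and Archer (\cite{LGA}). In between, the choice $\alpha=\frac{p-2}{p+d}$ and a constant radius lead to the \textit{$p$-harmonious} functions of Manfredi, Parviainen and Rossi (\cite{MPR}), which are values of tug-of-war games with noise and approximate $p$-harmonic functions.

\medskip

Arroyo and Llorente (\cite{AL1}, Theorem 1) proved that in a strictly convex bounded domain \eqref{DP} has a unique solution, and that the iterates of $H_\alpha$ converge to it, provided that $r$ is $1$-Lipschitz and
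\begin{equation}\label{growth}
\lambda\dist(x,\partial\Omega)^\beta\leq r(x)\leq\epsilon\dist(x,\partial\Omega),
\end{equation}
where
$$
0<\epsilon<1-\alpha,\qquad 1\leq\beta<\frac{\log\alpha}{\log(1-\epsilon)},\qquad
0<\lambda<\min\Big\{\epsilon,\frac1\beta\Big\}\Big(\frac{2}{\diam\Omega}\Big)^{\beta-1}.
$$
They obtain equicontinuity of the iterates by following their moduli of continuity along an exhaustion of $\Omega$, with a separate argument at the boundary. They then apply the Arzel\`a--Ascoli theorem, Ishikawa's theorem on nonexpansive maps and a comparison principle. In \cite{AL2} they treat continuous radii, domains with a uniform exterior cone condition and the iterates of $T_\alpha$. That proof also rests on equicontinuity, and it retains bounds of the form \eqref{growth}.

\medskip

Other methods are known for neighbouring problems. For a constant radius, with data on an outer strip, Luiro, Parviainen and Saksman (\cite{LPS}) take the pointwise limit of a monotone sequence of iterates and show by contradiction that it is a uniform limit. They next prove a comparison principle, and finally reach arbitrary initial functions by squeezing. For other nonlinear means over balls that shrink near the boundary, Perron's method has been carried out in \cite{HR} and \cite{CIMW}.

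\medskip

The purpose of this note is to derive existence, uniqueness and convergence together from one elementary estimate. As in \cite{AL1}, a convex domain is called \textbf{strictly convex} when its boundary contains no segment. We prove the following.

\begin{thm}\label{main}
Let $\Omega\subset\R^d$ be a strictly convex bounded domain, $r$ a continuous admissible radius function in $\Omega$ and $0\leq\alpha<1$. For every $f\in C(\partial\Omega)$, problem \eqref{DP} has exactly one solution $\widetilde u\in C(\Ob)$. Moreover, for every $u_0\in C(\Ob)$ with $u_0=f$ on $\partial\Omega$,
$$
H_\alpha^ku_0\to\widetilde u\qquad\text{and}\qquad T_\alpha^ku_0\to\widetilde u
$$
uniformly in $\Ob$ as $k\to\infty$.
\end{thm}

\begin{remark}
Since Lipschitz functions are continuous, this contains Theorem 1 of \cite{AL1}. Condition \eqref{growth} is not needed.
\end{remark}

The idea is to add a small exponential to the difference of two iterates. The maximum of the sum drops by a fixed amount at each step, until it reaches the level allowed near the boundary (section 2). That level is small, because the iterates stay between affine functions (section 3). Hence the iterates form a Cauchy sequence (section 4). The argument needs no interior regularity estimate, no compactness in $C(\Ob)$, no fixed point theory, no semicontinuous limits and no separate proof of uniqueness.

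The ingredients have well-known sources. Inequality \eqref{basic} below is the one used in the proofs of Theorems 2.1 and 2.2 of \cite{LPS}. Adding $\eta e^{tx_1}$ is the textbook device for the weak maximum principle (\cite{GT}, Theorem 3.1), applied here to differences of iterates instead of solutions. Related devices are the strict supersolutions of \cite{LS} and the weighted maximum norms of dynamic programming (see \cite{BT}). Section 3 is the classical barrier argument, as in \cite{AL2}. With affine barriers it is a dual form of the convex hull argument of Javaheri (\cite{J}), which was adapted to $T_\alpha$ in \cite{AL1}.

\section{Interior estimates}

In this section $\Omega$ is any bounded domain. From now on $r$ is a continuous admissible radius function, and $P$ stands for either $T_\alpha$ or $H_\alpha$. In both cases
$$
P=aI+bS+cM,\qquad\text{with}\quad a,b\geq0,\quad c>0,\quad a+b+c=1.
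$$

\begin{lem}\label{props}
The operator $P$ maps $C(\Ob)$ into itself, preserves boundary values and fixes affine functions. For $u,v\in C(\Ob)$,
\begin{equation}\label{basic}
Pu-Pv\leq(1-c)\max_{\Ob}(u-v)+c\,M(u-v).
\end{equation}
In particular, $\|Pu-Pv\|_\infty\leq\|u-v\|_\infty$, and $u\leq v$ implies $Pu\leq Pv$.
\end{lem}

\begin{proof}
As $0\leq r\leq\dist(\cdot,\partial\Omega)$, the function $r$ is continuous on $\Ob$. So $(x,z)\mapsto u(x+r(x)z)$ is uniformly continuous on $\Ob\times\overline{\B}$, and its supremum, infimum and mean in $z$ are continuous in $x$. Boundary values are preserved because $r=0$ on $\partial\Omega$. Affine functions are fixed because $\B=-\B$.

If $m=\max_{\Ob}(u-v)$, then $u\leq v+m$ and hence $Su\leq Sv+m$. Since $M$ is linear and $a+b=1-c$, this gives \eqref{basic}. The right-hand side of \eqref{basic} is at most $m$, which yields the last two claims.
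\end{proof}

The next proposition carries a bound from a neighbourhood of the boundary to the whole domain. It is essential that $N$ does not depend on $u$ and $v$.

\begin{prop}\label{interior}
Given a compact set $K\subset\Omega$ and numbers $\delta>0$, $L\geq0$, there is an integer $N\geq 0$ with the following property. If $u,v\in C(\Ob)$ satisfy $u-v\leq L$ in $\Ob$ and
\begin{equation}\label{hyp}
P^ku-P^kv\leq\delta\quad\text{in }\Ob\setminus K\quad\text{for all }k\geq0,
\end{equation}
then $P^Nu-P^Nv\leq2\delta$ in $\Ob$.
\end{prop}

\begin{proof}
Choose $\rho>0$ such that $r\geq\rho$ on $K$, and let $\sigma>0$ be the fraction of the volume of $\B$ where $z_1>1/2$. For $\eta,t>0$ the function $g(x)=\eta e^{tx_1}$ satisfies
$$
Mg(x)=g(x)\fint_{\B}e^{t\,r(x)z_1}\,dz\geq\sigma e^{t\rho/2}g(x)\qquad(x\in K).
$$
Fix first $t$ so large and then $\eta$ so small that
\begin{equation}\label{g}
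c\,Mg\geq2g\quad\text{in }K,\qquad\qquad g\leq\delta\quad\text{in }\Ob.
\end{equation}
Let $\gamma=\min_{\Ob}g>0$ and take an integer $N\geq L/\gamma$.

Now let $u,v$ be as in the statement, and put
$$
w_k=P^ku-P^kv,\qquad m_k=\max_{\Ob}\,(w_k+g).
$$
Then $w_k\leq m_k-g\leq m_k$ in $\Ob$. By \eqref{basic} and \eqref{g}, at every point of $K$,
$$
w_{k+1}+g\ \leq\ (1-c)m_k+c\,(m_k-Mg)+g\ \leq\ m_k-g\ \leq\ m_k-\gamma.
$$
In $\Ob\setminus K$ we have $w_{k+1}+g\leq2\delta$, by \eqref{hyp} and \eqref{g}. Therefore
\begin{equation}
m_{k+1}\leq\max\{2\delta,\ m_k-\gamma\}.
\end{equation}
Since $m_0\leq L+\delta$, induction gives $m_k\leq\max\{2\delta,\ L+\delta-k\gamma\}$. Hence $w_N\leq m_N\leq2\delta$.
\end{proof}

\section{Estimates at the boundary}

Strict convexity enters only through the following statement.

\begin{prop}\label{boundary}
Let $\Omega$ be bounded and strictly convex, and let $u,v\in C(\Ob)$ both equal $f$ on $\partial\Omega$. For each $\delta>0$ there is a compact set $K\subset\Omega$ such that
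\begin{equation}\label{bd}
|P^iu-P^jv|\leq\delta\quad\text{in }\Ob\setminus K\quad\text{for all }i,j\geq0.
\end{equation}
\end{prop}

\begin{proof}
Fix $\xi\in\partial\Omega$. A supporting hyperplane at $\xi$ provides an affine function $\ell$ with $\ell(\xi)=0$ and $\ell>0$ in $\Omega$. If $\ell$ vanished at another point $y\in\Ob$, the segment $[\xi,y]$ would lie in $\Ob\cap\{\ell=0\}\subset\partial\Omega$. Thus $\ell>0$ in $\Ob\setminus\{\xi\}$.

The points of $\Ob$ at which $u$ or $v$ differs from $f(\xi)$ by at least $\delta/4$ form a compact set that misses $\xi$. On this set $\ell$ is bounded below by a positive constant. So, for a large enough $C>0$, both $u$ and $v$ lie between the affine functions
$$
f(\xi)-\frac\delta4-C\ell\qquad\text{and}\qquad f(\xi)+\frac\delta4+C\ell
$$
throughout $\Ob$. Since $P$ preserves order and fixes these two functions, all the iterates $P^iu$ and $P^jv$ lie between them as well. Consequently
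$$
|P^iu-P^jv|\leq\frac\delta2+2C\ell\leq\delta\qquad\text{in}\quad U_\xi=\{x\in\Ob:\ C\ell(x)<\delta/4\}.
$$
Each $U_\xi$ is relatively open in $\Ob$ and contains $\xi$. Hence $K=\Ob\setminus\bigcup_{\xi\in\partial\Omega}U_\xi$ is a compact subset of $\Omega$, and it satisfies \eqref{bd}.
\end{proof}

\section{Proof of Theorem 1}

Let $u,v\in C(\Ob)$ be any two extensions of $f$; extensions exist by Tietze's theorem. Put $L=\|u\|_\infty+\|v\|_\infty$. By Lemma \ref{props}, $P$ does not increase the supremum norm, so $|P^iu-P^jv|\leq L$ for all $i,j\geq0$.

Given $\delta>0$, take $K$ from Proposition \ref{boundary} and then $N$ from Proposition \ref{interior}. By \eqref{bd}, Proposition \ref{interior} applies to every pair $(P^iu,P^jv)$, and also to the reversed pair. Thus
\begin{equation}\label{cauchy}
\|P^{N+i}u-P^{N+j}v\|_\infty\leq2\delta\qquad\text{for all }i,j\geq0.
\end{equation}

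Take $u=v=u_0$. Then \eqref{cauchy} says that $\{P^ku_0\}$ is a Cauchy sequence in $C(\Ob)$. Its limit $\widetilde u$ equals $f$ on $\partial\Omega$, and $P\widetilde u=\widetilde u$ because $P$ is continuous in the supremum norm. The operators $T_\alpha$ and $H_\alpha$ have the same fixed points, so $\widetilde u$ solves \eqref{DP}.

If instead $u$ and $v$ are two solutions of \eqref{DP}, then \eqref{cauchy} reads $\|u-v\|_\infty\leq2\delta$. As $\delta$ is arbitrary, $u=v$. In particular the limit $\widetilde u$ is the same for every $u_0$ and for both choices of $P$. \qed

\begin{remark}
In the proof of Proposition \ref{boundary}, $\ell$ can be replaced by any $w\in C(\Ob)$ with $w(\xi)=0$, $w>0$ elsewhere and $T_\alpha w\leq w$. Indeed, $Pw\leq w$ and $P(s\pm Cw)=s\pm CPw$ for $s\in\R$, so the iterates remain between the functions $f(\xi)\pm(\delta/4+Cw)$. Theorem 3 of \cite{AL2} supplies such a $w$ at each boundary point of a bounded domain with the uniform exterior cone condition, for every admissible $r$. With that result, which was not used above, Theorem \ref{main} extends to these domains, again without \eqref{growth}.
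\end{remark}

\end{document}
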